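\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Het}{\mathcal{H}}
\newcommand{\SL}{\operatorname{SL}_2(\Z)}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand\theta{\vartheta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rank-Crank type PDE's of least weight]{Rank-Crank type PDE's of least weight at torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Zwegers found a monic Rank-Crank type PDE with holomorphic modular coefficients for the Appell function of each odd level. We construct such an equation, of order $\lfloor 3l/2\rfloor$ in the heat operator, for every level $l$ and every torsion point of order $N\geq3$. This order is best possible for $N=5$ and all $N\geq7$. For $N\geq 7$ we show that the least weight of an equation with holomorphic modular coefficients, monic or not, is exactly $3l-1$. For $N\geq15$ the equation of this weight is unique, provided $l$ or $N$ is odd.
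\end{abstract}
\maketitle

\section{Introduction and statement of results}

The rank of Dyson \cite{Dy} and the crank of Andrews and Garvan \cite{AnG} are the partition statistics behind Ramanujan's congruences modulo $5$, $7$ and $11$. Write $e(x)=\exp(2\pi ix)$, $w=e(z)$ and $q=e(\tau)$, with $z\in\C$ and $\tau\in\Ha$. The modified crank generating function is
\[
\mathcal C(z;\tau)=-\frac{\eta(\tau)^2}{\theta(z;\tau)},\qquad
\theta(z;\tau):=\sum_{n\in\Z}(-1)^nw^{n+1/2}q^{\frac12(n+1/2)^2}.
\]
The rank generating function is essentially the case $l=3$, $\alpha=\beta=0$ of the level $l$ Appell function
\[
A_l^{\alpha,\beta}(z;\tau):=w^{\alpha+l/2}\sum_{n\in\Z}
\frac{(-1)^{ln}q^{\frac l2n(n+1)}\,e\bigl(n(\alpha\tau+\beta)\bigr)}{1-wq^n},
\qquad \alpha,\beta\in\Q.
\]
Up to the factor $w^\alpha$, this is the usual Appell function with its second elliptic variable at the torsion point $\alpha\tau+\beta$. We denote by $N$ the order of $(\alpha,\beta)$ in $(\Q/\Z)^2$, and by $\Gamma_{\alpha,\beta}$ its stabilizer in $\SL$, which is a conjugate of $\Gamma_1(N)$.

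Atkin and Garvan \cite{AG} related rank and crank by a partial differential equation, and Zwegers extended it to all odd levels. We put
\[
u:=2\pi iz,\qquad \partial:=\frac{\partial}{\partial u},\qquad
\partial_\tau:=\frac1{2\pi i}\frac{\partial}{\partial\tau},
\]
write $E_k$ for the Eisenstein series with constant term $1$, and define
\[
\Het_k:=2l\partial_\tau+\partial^2-\frac{l(2k-1)}{12}E_2,\qquad
\Het^k:=\Het_{2k-1}\cdots\Het_3\Het_1 .
\]

\begin{theorem}[Zwegers \cite{Zw}]\label{zw}
For odd $l$ there are holomorphic modular forms $f_j$ of weight $j$ on $\SL$, with $f_0=1$, such that
\[
\sum_{k=0}^{(l-1)/2}f_{l-1-2k}\,\Het^kA_l^{0,0}=(l-1)!\,\eta^l\mathcal C^l.
\]
\end{theorem}

Chan, Dixit and Garvan \cite{CDG} gave another proof, with quasimodular coefficients. Related equations are in \cite{BZ}, and recent applications to $k$-ranks in \cite{JJ,Ra}. Bringmann, Creutzig and Rolen \cite{BCR} and Bringmann, Rolen and Zwegers \cite{BRZ} expanded Jacobi forms of negative index in derivatives of Appell functions with respect to the second elliptic variable. This gives explicit coefficients and includes even levels. However, only the derivatives of even order can be traded for powers of the heat operator. For $N\leq2$ those of odd order can be avoided by parity, but for $N\geq3$ there is no such symmetry.

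The proof in \cite{Zw} does not carry over either. It divides by a Wronskian of theta constants, which there is a power of $\eta$. At a general torsion point the number of zeros of this Wronskian grows like $l^2$ (Lemma \ref{wr}). So one either gets coefficients with poles, or multiplies by the Wronskian, loses $f_0=1$, and ends up in a weight that is quadratic in $l$. We show that neither is necessary.

By a \emph{Rank-Crank type PDE of weight $\kappa$} we mean an identity
\begin{equation}\label{pde}
\sum_{0\leq k\leq\kappa/2}f_{\kappa-2k}\,\Het^kA_l^{\alpha,\beta}=(-1)^{l+1}\eta^l\mathcal C^l\,y .
\end{equation}
Here the $f_j$ are holomorphic modular forms of weight $j$ on some subgroup of finite index in $\SL$, not all zero, and $z\mapsto y(z;\tau)$ is elliptic for $K(\Z\tau+\Z)$, for some integer $K\geq1$. Holomorphic always includes the cusps. We call \eqref{pde} \emph{monic of order $m$} if $\kappa=2m$ and $f_0=1$.

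We need the Weierstrass functions and, for $N\geq2$, the Kronecker function:
\begin{gather*}
\sigma:=e^{-E_2u^2/24}\,\frac{\theta}{\eta^3}=u-\frac{E_4}{2880}u^5+\cdots,\qquad
\wp:=-\partial^2\log\sigma=\frac1{u^2}+\frac{E_4}{240}u^2+\cdots,\\
\Phi(z):=\frac{w^\alpha\,\eta^3\,\theta(z+\alpha\tau+\beta)}{\theta(z)\,\theta(\alpha\tau+\beta)}
=\frac1u+\sum_{j\geq1}g_j(\tau)u^{j-1}.
\end{gather*}
The $g_j$ are Eisenstein series of weight $j$ on $\Gamma_{\alpha,\beta}$. Imitating the modified Serre derivatives of \cite[Section 5]{Za}, we set $\Het^{[0]}:=1$, $\Het^{[1]}:=\Het_1$ and
\[
\Het^{[k+1]}:=\Het_{2k+1}\Het^{[k]}-\frac{k(2k-1)l^2}{72}E_4\,\Het^{[k-1]}.
\]

\begin{theorem}\label{exist}
Let $l\geq1$ and $N\geq3$. Let $\nu=0$, or let $\nu=1$ and $l$ be even. Put
\begin{equation}\label{defy}
y(z):=2\pi i\Res_{x=0}\ (\partial^\nu\Phi)(z+2x)\,\bigl(\wp(x)-\wp(z+x)\bigr)^l,
\end{equation}
and let $b_k$ be the coefficient of $u^{-2k-1}$ in $y\sigma^{-l}$. Then
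\begin{equation}\label{main}
\sum_{k\geq0}\frac{b_k}{(2k)!}\,\Het^{[k]}A_l^{\alpha,\beta}=(-1)^{l+1}\eta^l\mathcal C^l\,y
\end{equation}
is a Rank-Crank type PDE of weight $3l-1+\nu$, whose coefficients are holomorphic modular forms on $\Gamma_{\alpha,\beta}$. If $l+\nu$ is odd, then a rational multiple of it is monic of order $\lfloor3l/2\rfloor$.
\end{theorem}

The coefficients are rational polynomials in $E_4$, $E_6$ and the $g_j$, and these polynomials do not depend on the torsion point. For large $N$ there are many more modular forms than these. Our second result says that they are of no help.

\begin{theorem}\label{sharp}
Let $l\geq1$.
\begin{enumerate}
\item If $N\geq7$, the least weight of a Rank-Crank type PDE for $A_l^{\alpha,\beta}$ is $3l-1$.
\item If $N=5$ or $N\geq7$, the least order of a monic one is $\lfloor3l/2\rfloor$.
\item If $N\geq15$, and $l$ or $N$ is odd, then every Rank-Crank type PDE of weight $3l-1$ is a constant multiple of \eqref{main} with $\nu=0$.
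\item For each $N\leq6$ the conclusion of \textup{(1)} fails for infinitely many $l$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
Parts \textup{(1)} and \textup{(2)} remain true if the $f_j$ are allowed to be quasimodular. For $N=3$ and $N=6$ we only prove that the least weight lies between $(5l-3)/2$ and $3l-1$. We have not determined its exact value in these two cases.
\end{remark}

Section 2 contains the proof of Theorem \ref{exist}. Section 3 proves Theorem \ref{sharp} by a descent from level $l$ to level $l-2$, and Section 4 lists the first equations.

\section{Proof of Theorem \ref{exist}}

We write $A=A_l^{\alpha,\beta}$ and
\[
G:=e^{-lE_2u^2/24},\qquad J:=(-1)^{l+1}\eta^l\mathcal C^l=-G\sigma^{-l}.
\]
The first step follows \cite{Zw}. The operators $\Het_k$ commute with $z\mapsto z+1$ and with
\[
(SF)(z):=(-1)^le(\beta)\,w^{-l}q^{-l/2}F(z+\tau).
\]
The functions $e_\rho:=w^\rho q^{-\rho^2/2l}$ are killed by $2l\partial_\tau+\partial^2$ and satisfy $Se_\rho=(-1)^le(\beta)e_{\rho-l}$. We have $A(z+1)=(-1)^le(\alpha)A(z)$, and shifting the summation index in $SA$ gives
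\begin{equation}\label{shift}
SA-A=w^{\alpha-l/2}\sum_{n\in\Z}(-1)^{ln}e(n\beta)q^{\frac l2n(n-1)+n\alpha}\,\frac{1-w^lq^{ln}}{1-wq^n}
=\sum_{r=0}^{l-1}e_{\rho_r}\theta_r,
\end{equation}
where
\[
\rho_r:=r+\alpha-\frac l2,\qquad
\theta_r(\tau):=\sum_{n\in\Z}(-1)^{ln}e(n\beta)\,q^{(\rho_r+ln)^2/2l}.
\]
Let $\Theta$ be the column vector of the $\theta_r$, and put $v_k:=\Het^{[k]}\Theta/(2k)!$. Then $v_k$ is a non-zero constant times $\partial_\tau^k\Theta$, plus lower derivatives with coefficients in $\Q[E_2,E_4,E_6]$.

For $l\geq0$ we call a meromorphic function $y(z)$ \emph{$l$-admissible} if its poles lie in $\Z\tau+\Z$ and
\begin{gather}
y(z+1)=e(\alpha)y(z),\qquad y(z+\tau)=e(-\beta)y(z),\label{mult}\\
y(z)+(-1)^ly(-z)=O(z^l)\qquad(z\to0).\label{adm}
\end{gather}
Condition \eqref{adm} says that the polar part of $y\sigma^{-l}$ at $0$ is odd. It implies that the polar part of $y$ only contains powers $u^{-j}$ with $j\equiv l+1\pmod2$.

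The following lemma holds for all $N$. It is a variant of the arguments in \cite{Zw} and \cite[Theorem 1.1]{BRZ}.

\begin{lemma}\label{dict}
Fix $l\geq1$ and $\tau\in\Ha$. For $b_0,\dots,b_m\in\C$ let
\[
P(z):=\sum_k\frac{b_k}{(2k)!}(\Het^{[k]}A)(z;\tau).
\]
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\sum_kb_kv_k(\tau)=0$;
\item[(ii)] there is an $l$-admissible $y$ with $y\sigma^{-l}=\sum_kb_ku^{-2k-1}+O(1)$;
\item[(iii)] $P/J$ is elliptic for $K(\Z\tau+\Z)$, for some $K\geq1$.
\end{enumerate}
If they hold, then $P=Jy$.
\end{lemma}

Now let $N\geq2$. By Liouville's theorem, an entire function satisfying \eqref{mult} is zero. The function $\Phi$ satisfies \eqref{mult} and has polar part $1/u$. So every admissible function is uniquely of the form
\begin{equation}\label{expand}
y=\sum_{i\geq0}c_i\,\partial^i\Phi,
\end{equation}
where $(-1)^ii!\,c_i$ is its coefficient of $u^{-i-1}$.

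For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ put
\[
(y|_M\gamma)(z;\tau):=(c\tau+d)^{-M}y\Bigl(\frac z{c\tau+d};\gamma\tau\Bigr).
\]
This preserves \eqref{adm}, and replaces $(\alpha,\beta)$ by $(\alpha,\beta)\gamma$ in \eqref{mult}. Hence $\Phi|_1\gamma$ is the function $\Phi$ belonging to $(\alpha,\beta)\gamma$. As $\tau\to i\infty$, the function $\Phi$ tends to $w^\alpha/(w-1)$ if $0<\alpha<1$, and to $1/(w-1)+e(\beta)/(e(\beta)-1)$ if $\alpha=0$. This confirms that $g_j$ is a holomorphic modular form of weight $j$ on $\Gamma_{\alpha,\beta}$. It also shows that $g_1\neq0$ for $N\geq3$, because $g_1$ has the value $1/N-1/2$ at some cusp.

We say that $y$ \emph{has weight $M$} if each $c_i$ in \eqref{expand} is a holomorphic modular form of weight $M-1-i$. Then the coefficient of $u^{j-M}$ in $y$ is a holomorphic modular form of weight $j$, for every $j$. For a function $f$ of $\tau$ we have
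\[
\Het_{i+j}(fF)=f\,\Het_jF+2l\Bigl(\partial_\tau f-\frac i{12}E_2f\Bigr)F.
\]
Therefore $\Het^{[k]}-\Het^k$ is a combination of the $\Het^j$ with $j<k$, whose coefficients are modular forms of weight $2k-2j$ on $\SL$. So Lemma \ref{dict} gives a bijection
\begin{equation}\label{bij}
\left\{\begin{matrix}\text{Rank-Crank type PDE's}\\ \text{of weight }M+l-1\end{matrix}\right\}
\longleftrightarrow
\left\{\begin{matrix}\text{non-zero $l$-admissible}\\ \text{functions $y$ of weight }M\end{matrix}\right\}.
\end{equation}
If $M+l-1=2m$, then $(2m)!\,f_0$ is the coefficient of $u^{-M}$ in $y$.

Now let $N\geq3$ and let $y$ be given by \eqref{defy}. Expanding in $t=2\pi ix$, we see that $y$ is a linear combination of derivatives of $\Phi$, whose coefficients are rational polynomials in $E_4$, $E_6$ and the derivatives of $\wp$. This expression is homogeneous of weight $2l+\nu$, if $\Phi$, $\wp$ and $\partial$ are given the weights $1$, $2$ and $1$. So $y$ satisfies \eqref{mult}, has its poles in $\Z\tau+\Z$, and
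\[
y=\sum_{j\geq0}p_j\,u^{j-2l-\nu},
\]
with $p_j$ a rational polynomial of weight $j$ in $E_4,E_6,g_1,g_2,\dots$.

To prove \eqref{adm} we use a contour integral, as in Hermite's construction of Pad\'e approximants. Let $F(x)$ be the function whose residue is taken in \eqref{defy}. Fix a small circle around $x=0$, and let $z\neq0$ tend to $0$. At $x=-z/2$ the first factor of $F$ has a pole of order $\nu+1\leq l$, and the second factor vanishes to order at least $l$. So the only poles of $F$ inside the circle are $x=0$ and $x=-z$. The substitution $x\mapsto x-z$ shows that $2\pi i\Res_{x=-z}F=(-1)^ly(-z)$. Hence
\[
y(z)+(-1)^ly(-z)=\oint F(x)\,dx=O(z^l),
\]
because $\wp(x)-\wp(z+x)=O(z)$ uniformly on the circle. Thus $y$ is $l$-admissible of weight $2l+\nu$.

To compute $p_0$ and $p_1$ we may replace $\wp$ by $u^{-2}$ and $\Phi$ by $u^{-1}+g_1$. With $s=t(u+t)$ we have $ds=(u+2t)\,dt$ and $(u+2t)^2=u^2+4s$. So for $j\in\Z$
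\begin{align*}
\Res_{t=0}\ (u+2t)^j\Bigl(\frac1{t^2}-\frac1{(u+t)^2}\Bigr)^l
&=u^l\Res_{s=0}\frac{(u^2+4s)^{(l+j-1)/2}}{s^{2l}}\\
&=4^{2l-1}\binom{(l+j-1)/2}{2l-1}u^{j+1-2l},
\end{align*}
which is non-zero if $l+j$ is even. If $l+\nu$ is odd, we take $j=-1-\nu$ and find that $p_0$ is a non-zero rational number. In that case $(3l-1+\nu)/2=\lfloor3l/2\rfloor$. If $l$ is even and $\nu=0$, we take $j=0$ and find that $p_1$ is a non-zero multiple of $g_1$. So $y\neq0$ in all cases, and the theorem follows from \eqref{bij}.\qed

\begin{proof}[Proof of Lemma \ref{dict}]
From $\partial_\tau E_2=(E_2^2-E_4)/12$ we get
\[
G^{-1}\Het_kG=\partial^2+2l\partial_\tau-\frac l6E_2\,(u\partial+k)+\frac{l^2}{144}E_4u^2 .
\]
This operator preserves power series in $u$. Since $G^{-1}A=-1/u+O(1)$, induction gives $G^{-1}\Het^{[k]}A=-(2k)!\,u^{-2k-1}+O(1)$. Hence
\begin{equation}\label{polar}
(P/J)\,\sigma^{-l}=\sum_kb_ku^{-2k-1}+O(1).
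\end{equation}
Let $d_r$ be the components of $\sum_kb_kv_k(\tau)$. By \eqref{shift} we have
\begin{equation}\label{SP}
SP-P=\sum_{r=0}^{l-1}d_r\,e_{\rho_r}.
\end{equation}
Also $S(Jy)(z)=e(\beta)J(z)y(z+\tau)$ for any $y$. So if (i) holds, then $y=P/J$ satisfies \eqref{mult}, and (ii) follows from \eqref{polar}.

Assume (ii) and put $Q=P-Jy$. By \eqref{polar}, $Q$ is regular at $0$. Moreover $Q(z+1)=(-1)^le(\alpha)Q(z)$, and $SQ-Q$ is the entire function \eqref{SP}. So $Q$ is entire, and has an expansion $Q=\sum a_\rho e_\rho$ with $\rho\in\alpha+l/2+\Z$. By \eqref{SP} we have $|a_{\rho+l}|=|a_\rho|$ unless $\rho$ is one of the $\rho_r$, that is, with one exception in each class modulo $l$. Convergence forces $a_\rho\to0$ as $\rho\to\pm\infty$. So all $a_\rho$ vanish, $P=Jy$, and (iii) holds.

Assume (iii). We may take $K$ divisible by $N$, and then
\[
0=S^KP-P=\sum_{j=0}^{K-1}\sum_{r=0}^{l-1}d_r\,(-1)^{lj}e(j\beta)\,e_{\rho_r-jl}.
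\]
The exponents $\rho_r-jl$ are distinct, so (i) follows.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Unless stated otherwise we assume $N\geq3$. Define
\begin{multline*}
T_l:=\partial^4-3(2l^2+2l+1)\,\wp\,\partial^2-\tfrac12(8l^3+24l^2+10l+3)(\partial\wp)\,\partial\\
-3l^2(l+2)(l+4)\,\wp^2+\tfrac1{48}l^2(4l^2+12l+11)E_4 .
\end{multline*}
This operator commutes with $z\mapsto-z$, preserves \eqref{mult} and raises the weight by $4$. From the expansion of $\wp$ we find
\begin{equation}\label{ind}
\begin{split}
T_lu^k&=(k-l)(k-l-2)(k-l-4)(k+3l)\,u^{k-4}+O(u^k),\\
T_lu^l&=O(u^{l+2}).
\end{split}
\end{equation}
So $T_l$ maps $u^l\C[[u^2]]$ into $u^{l+2}\C[[u^2]]$. Hence it takes $l$-admissible functions to $(l+2)$-admissible ones.

The four roots in \eqref{ind} have the parity of $l$, while the exponents in the polar part of an $l$-admissible function have the other parity. So $T_l$ acts on these polar parts by a triangular matrix over $\Q[E_4,E_6]$ with non-zero constants on the diagonal. In particular it is injective on $l$-admissible functions.

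The key point is that every admissible function of small weight is in the image of this operator. Let $\psi:=N\prod_{p\mid N}(1+1/p)$. Let $\varepsilon=0$ if $N$ is odd, $\varepsilon=1$ if $4\mid N$, and $\varepsilon=2$ otherwise. For $l\geq2$ put
\begin{equation}\label{Delta}
\Delta_l:=2l-3-\frac{12}{\psi}\,t_l,\qquad
t_l:=\Bigl\lfloor\frac{l-1}2\Bigr\rfloor+\varepsilon\Bigl(\Bigl\lfloor\frac l2\Bigr\rfloor-\frac12\Bigr).
\end{equation}

\begin{lemma}\label{descent}
\textup{(a)} Let $l\geq2$, and let $y$ be $l$-admissible of weight $M<l+1+\Delta_l$. Then $y=T_{l-2}\tilde y$ for an $(l-2)$-admissible $\tilde y$ of weight $M-4$.

\textup{(b)} If $N$ is odd, any two $2$-admissible functions of weight $4$ are linearly dependent over $\C$.
\end{lemma}

We first deduce the theorem. A non-zero admissible function has a pole, which is of even order if $l=1$. So for $l=0$ and $l=1$ its weight is at least $2l$.

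(1) We have $t_l\leq(1+\varepsilon)(l-1)/2$, with strict inequality if $\varepsilon>0$. For $N\geq7$ we have $\psi\geq6(1+\varepsilon)$, with strict inequality if $\varepsilon=0$. So $\Delta_l>l-2$, and Lemma \ref{descent} applies whenever $M\leq2l-1$. By induction, every non-zero $l$-admissible function has weight $M\geq2l$. Now use \eqref{bij} and Theorem \ref{exist}.

(2) For $N\geq7$, part (1) shows that the order $m$ satisfies $2m\geq3l-1$, that is, $m\geq\lfloor3l/2\rfloor$. For $N=5$ and even $l$ we have $\Delta_l=l-1$, and the same argument applies. For $N=5$ and odd $l$ we have $\Delta_l=l-2$, and induction gives $M\geq2l-1$. Then $2m\geq3l-2$, which suffices since $3l-2$ is odd. The bound is attained by Theorem \ref{exist}.

(3) For $N\geq15$ we have $\psi>12+6\varepsilon$, and for $l\geq3$ we have $t_l\leq(1+\varepsilon/2)(l-2)$. So $\Delta_l>l-1$ for $l\geq3$, and Lemma \ref{descent} applies with $M=2l$. It therefore suffices to prove uniqueness for $l=1$ and $l=2$. A $1$-admissible function of weight $2$ is a constant multiple of $\partial\Phi$. The case $l=2$ is part (b) of the lemma.

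Next we prove Remark \ref{rem}. Quasimodular coefficients lead to $y=\sum_iE_2^iy_i$, with $y_i$ of the form \eqref{expand} and of weight $M-2i$. Since $E_2$ is transcendental over the ring of modular forms, each $y_i$ satisfies \eqref{adm}. So the lower bounds persist. For $N=3$ and $N=6$, \eqref{Delta} gives $\Delta_l\geq(l-3)/2$, and induction gives $M\geq(3l-1)/2$, as required.

Part (4) is proved at the end of this section. For Lemma \ref{descent} we need the Wronskian
\[
W_l=W_l^{\alpha,\beta}:=\det\begin{pmatrix}\Theta&\partial_\tau\Theta&\cdots&\partial_\tau^{l-1}\Theta\end{pmatrix},\qquad W_0:=1,
\]
and the numbers
\[
\delta_l:=\frac{l(l-1)}2-\frac6\psi\Bigl(\Bigl\lfloor\frac{l-1}2\Bigr\rfloor\Bigl\lfloor\frac{l+1}2\Bigr\rfloor+\varepsilon\Bigl\lfloor\frac l2\Bigr\rfloor^2\Bigr).
\]
They satisfy $\delta_0=0$ and $\delta_l-\delta_{l-2}=\Delta_l$.

\begin{lemma}\label{wr}
The span of the $\theta_r$ has a basis of $l$ functions with distinct leading exponents in $q$. In particular $W_l\neq0$. If $\Gamma\subset\Gamma_{\alpha,\beta}$ has index $n$ in $\SL$, then
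\[
\Omega_l:=\prod_{\gamma\in\Gamma\backslash\SL}W_l^{(\alpha,\beta)\gamma}
\]
is a modular form on $\SL$ with a multiplier system, and
\[
\operatorname{weight}(\Omega_l)-12\ord_{i\infty}\Omega_l=n\delta_l.
\]
\end{lemma}

\begin{proof}
The span $V_{\alpha,\beta}$ of the $\theta_r$ consists of the series
\[
\sum_{\rho\in\alpha+l/2+\Z}\xi(\rho)\,q^{\rho^2/2l}\qquad\text{with}\quad
\xi(\rho+l)=\lambda\xi(\rho),\quad\lambda:=(-1)^le(\beta).
\]
It only depends on $\pm(\alpha,\beta)$ modulo $\Z^2$, so we may assume $0\leq\alpha<1$. In weight $1/2$, the substitution $\tau\mapsto\tau+1$ takes it to $V_{\alpha,\alpha+\beta}$. By Poisson summation, $\tau\mapsto-1/\tau$ takes it to $V_{\beta,-\alpha}$. So every $\gamma\in\SL$ takes it to $V_{(\alpha,\beta)\gamma}$.

If $2\alpha\notin\Z$, the leading exponents $\rho_r^2/2l$ of the $\theta_r$ are distinct, and their sum is
\begin{equation}\label{gen}
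\frac{l^2}{24}+\frac12B_2(\alpha),\qquad B_2(\alpha):=\alpha^2-\alpha+\frac16 .
\end{equation}

If $2\alpha\in\Z$, then $\lambda^2\neq1$ because $N\geq3$. Suppose that the coefficient of $q^{\rho^2/2l}$ vanishes for each of the $l$ values $\rho\in[0,l)$. Then $\xi(-\rho)=-\xi(\rho)$ for these $\rho$, and for $0<\rho<l$ we get
\[
\xi(\rho)=\lambda\xi(\rho-l)=-\lambda\xi(l-\rho)=-\lambda^2\xi(-\rho)=\lambda^2\xi(\rho).
\]
So $\xi=0$. Hence there is a basis whose leading exponents are these $l$ numbers $\rho^2/2l$. Their sum is $(l-1)(2l-1)/12$ if the $\rho$ are integers, and $(4l^2-1)/24$ otherwise. It exceeds \eqref{gen} by
\[
\frac12\Bigl\lfloor\frac{l-1}2\Bigr\rfloor\Bigl\lfloor\frac{l+1}2\Bigr\rfloor\quad\text{if }\alpha=0,
\qquad\qquad
\frac12\Bigl\lfloor\frac l2\Bigr\rfloor^2\quad\text{if }\alpha=\frac12 .
\]

By Vandermonde's determinant, $\ord_{i\infty}W_l$ is the sum of the leading exponents. A Wronskian of $l$ functions of weight $1/2$ transforms in weight $l^2-l/2$, so $\Omega_l$ is modular of weight $n(l^2-l/2)$.

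Every point of order $N$ occurs equally often among the $(\alpha,\beta)\gamma$. The sum of $B_2(\alpha)$ over all points of order dividing $d$ equals $1/6$ for every $d$. So its sum over the points of order $N$ is zero. There are $\varphi(N)\psi$ such points, of which $\varphi(N)$ have $\alpha=0$ and $\varepsilon\varphi(N)$ have $\alpha=1/2$. Adding up the orders gives the formula.
\end{proof}

The numbers $\delta_l$ also occur in the Dahmen--Beukers formula for the number of Lam\'e equations of index $l-1$ with dihedral monodromy \cite{CKL,Da}. We do not use that formula.

\begin{proof}[Proof of Lemma \ref{descent}]
In this proof the $c_i$ in \eqref{expand} may be meromorphic in $\tau$.

\emph{Step 1: free coefficients.} We call the coefficients of $u^{-l-1},u^{-l-3},\dots$ in an $l$-admissible function its \emph{free coefficients}. They are related to $b_l,b_{l+1},\dots$ in Lemma \ref{dict} by a unitriangular matrix over $\Q[E_4,E_6]$. They have the following three properties, which for $l=0$ are immediate from \eqref{expand}.

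First, they can be prescribed arbitrarily (almost all zero), and they determine the function. Indeed $\det(v_0,\dots,v_{l-1})$ is a non-zero constant times $W_l$, so $\sum b_kv_k=0$ can be solved uniquely for $b_0,\dots,b_{l-1}$. We write $y_l^*$ for the function with free coefficients $1,0,0,\dots$. By uniqueness, $y_l^*|_{l+1}\gamma$ is the corresponding function for $(\alpha,\beta)\gamma$.

Second, if the free coefficients are bounded as $\tau\to i\infty$, then so is every Laurent coefficient. To see this, replace the $\theta_r$ by the basis from Lemma \ref{wr}, and divide each equation by its leading power of $q$. Then the $v_k$ have finite limits, and $\det(v_0,\dots,v_{l-1})$ has a non-zero limit. So all $b_k$ are bounded, and hence so are the $c_i$.

Third, let $\mathcal O$ be the ring of holomorphic germs at a point $\tau_0\in\Ha$. Let $\Lambda_{l,s}$ be the $\mathcal O$-module of $l$-admissible functions with all $c_i\in\mathcal O$ and with a pole of order at most $l+1+2s$. The free coefficients embed it in $\mathcal O^{s+1}$. For all large $s$ we have
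\begin{equation}\label{length}
\operatorname{length}\bigl(\mathcal O^{s+1}/\Lambda_{l,s}\bigr)=\ord_{\tau_0}W_l .
\end{equation}
Indeed, the $\theta_r$ are linearly independent holomorphic functions. So for large $s$ the vectors $v_k(\tau_0)$ with $k\leq l+s$ span $\C^l$, and these $v_k$ span $\mathcal O^l$. The map
\[
(b_l,\dots,b_{l+s})\longmapsto\sum_{k=l}^{l+s}b_kv_k\ \in\ \mathcal O^l/\langle v_0,\dots,v_{l-1}\rangle
\]
is therefore surjective. Its kernel is $\Lambda_{l,s}$ by Lemma \ref{dict}, and its target has length $\ord_{\tau_0}W_l$.

\emph{Step 2: division with remainder.} Let $y$ be $l$-admissible of weight $M$, with coefficients on a group $\Gamma\subset\Gamma_{\alpha,\beta}$ of index $n$ in $\SL$. Write $T=T_{l-2}$. Since $T$ is triangular, there is exactly one choice of the free coefficients of an $(l-2)$-admissible $\tilde y$ for which $y-T\tilde y$ has a pole of order at most $l+1$. So there is a unique decomposition
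\begin{equation}\label{div}
y=h\,y_l^*+T\tilde y,
\end{equation}
with $h$ meromorphic on $\Ha$.

Applying $|_M\gamma$ to \eqref{div} gives the decomposition of $y|_M\gamma$, with $h$ replaced by $h|_{M-l-1}\gamma$. So $h$ transforms with weight $M-l-1$ on $\Gamma$. As $\tau\to i\infty$, the free coefficients of $\tilde y$ are bounded. By Step 1 so are all its Laurent coefficients, and then so is $h$. The same holds for every $y|_M\gamma$, so $h$ is holomorphic at all cusps.

\emph{Step 3: the zeros of $h$.} We claim that for every $\tau_0\in\Ha$
\begin{equation}\label{ordh}
\ord_{\tau_0}h\geq\ord_{\tau_0}W_l-\ord_{\tau_0}W_{l-2}.
\end{equation}
Take $s$ large, and let $y_1,\dots,y_s$ be a basis of $\Lambda_{l-2,s-1}$ over $\mathcal O$. Let $D$ be the determinant of the free coefficients of $y,Ty_1,\dots,Ty_s$. These functions lie in $\Lambda_{l,s}$, so $\ord_{\tau_0}D\geq\ord_{\tau_0}W_l$ by \eqref{length}.

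On the other hand, $\tilde y$ is a combination of the $y_i$ over the field of fractions of $\mathcal O$. So $D$ does not change if we replace $y$ by $hy_l^*$, whose free coefficients are $h,0,\dots,0$. Since $T$ is triangular, the complementary minor is a non-zero constant times the determinant of the free coefficients of $y_1,\dots,y_s$. By \eqref{length} for $l-2$ we get $\ord_{\tau_0}D=\ord_{\tau_0}h+\ord_{\tau_0}W_{l-2}$. This proves \eqref{ordh}.

\emph{Step 4: the valence formula.} Suppose that $h\neq0$. By \eqref{ordh}, the function
\[
\frac{\Omega_{l-2}}{\Omega_l}\prod_{\gamma\in\Gamma\backslash\SL}h|_{M-l-1}\gamma
\]
is holomorphic on $\Ha$. It is modular on $\SL$ with a multiplier system, so its weight is at least $12$ times its order at $i\infty$. Since $h$ is holomorphic at the cusps, Lemma \ref{wr} gives
\begin{equation}\label{val}
M-l-1\geq\delta_l-\delta_{l-2}=\Delta_l,
\end{equation}
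with strict inequality if $h$ vanishes at $i\infty$.

In (a) we therefore have $h=0$ and $y=T\tilde y$. Solving the triangular system for the polar part of $\tilde y$ shows that $\tilde y$ has weight $M-4$.

In (b) we have $l=2$, $M=4$ and $\Delta_2=1$. The pole of $y$ has order at most $3$, so $y=hy_2^*$. Any two such functions have a non-trivial linear combination for which $h$ vanishes at $i\infty$. By the strict form of \eqref{val}, this combination is zero.
\end{proof}

\begin{proof}[Proof of part \textup{(4)} of Theorem \ref{sharp}]
For $N=1$ use Theorem \ref{zw}. For $N=2$ the function $\Phi$ is odd, so it is $l$-admissible of weight $1$ for every even $l$.

For $3\leq N\leq6$ it suffices to find one non-zero $l$-admissible function of weight less than $2l$, since we can then apply $T_l,T_{l+2},\dots$. For $(l,N)=(3,3)$, $(2,4)$ and $(2,6)$ we have $\delta_l=0$. By Lemma \ref{wr} and the valence formula, $W_l$ then has no zeros in $\Ha$. So by Step 1 above, $y_l^*$ has weight $l+1<2l$.

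For $N=5$ we have $\delta_3=1$, so $W_3$ has exactly one zero modulo $\Gamma_{\alpha,\beta}$, and it is simple. The forms of weight $1$ on $\Gamma_1(5)$ form a space of dimension $2$. Hence some non-zero form $h$ of weight $1$ on $\Gamma_{\alpha,\beta}$ vanishes at that point, and $hy_3^*$ has weight $5<6$.
\end{proof}

\section{Some examples}

Let $N\geq3$. For $l=1$, \eqref{defy} gives $y=2\partial\Phi$, and Theorem \ref{exist} reads
\[
(\Het_1-2g_2)\,A_1^{\alpha,\beta}=-2\eta\,\mathcal C\,\partial\Phi .
\]

For $l=2$ we get $y=\frac43L\,\partial^\nu\Phi$, with $L:=\partial^3-3\wp\,\partial-\frac32(\partial\wp)$. The equation of weight $5$ is
\[
\Bigl(g_1\Het^2-12g_3\Het^1+120g_5-\frac5{36}E_4g_1\Bigr)A_2^{\alpha,\beta}=-8\eta^2\mathcal C^2\,L\Phi,
\]
and the monic equation of order $3$ is
\begin{multline*}
\Bigl(\Het^{[3]}+6g_2\Het^{[2]}-\Bigl(216g_4+\frac{E_4}{20}\Bigr)\Het^{[1]}
+3600g_6-\frac{E_4g_2}2-\frac{E_6}{126}\Bigr)A_2^{\alpha,\beta}\\
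=-48\eta^2\mathcal C^2\,L\,\partial\Phi .
\end{multline*}

Finally we compare with Theorem \ref{zw}. For $\alpha=\beta=0$ and odd $l$ the constant function $1$ is $l$-admissible, so that theorem is contained in Lemma \ref{dict}. For $l=5$ we have $\sigma^{-5}=u^{-5}+\frac1{576}E_4u^{-1}+O(u)$ and $\Het^{[2]}=\Het^2-\frac{25}{72}E_4$. This gives
\[
\Bigl(\Het^2-\frac{11}{36}E_4\Bigr)A_5^{0,0}=24\eta^5\mathcal C^5,
\]
which is Garvan's equation in the form found in \cite{Zw}.

\end{document}
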